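\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2 \end{equation}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\res}{{\rm res}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Additive $0$-cycles and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{BE}, \S 6, Bloch and Esnault attach to a field $k$ a Chow group of
$0$-cycles with modulus, and they compute it when $\frac16\in k$ (op.\ cit.,
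Theorem 6.4):
\eq{main}{CH_0\Big((\A^1,2\{0\})\times(\P^1-\{1\},\{0,\infty\})^n\Big)
\cong\Omega^n_k,\quad n\ge0.}
Here $\Omega^n_k=\Omega^n_{k/\Z}$. This is the additive counterpart of the
description of Milnor $K$-theory by $0$-cycles \cite{NS}, \cite{T}. In this
note we give a short proof of \eqref{main}, with the original modulus
condition, for all fields of characteristic $\neq2$.

The map from cycles to forms comes from the residue theorem. The work lies in
constructing a map back and showing it is onto. For the construction,
\cite{BE} uses a presentation of $\Omega^n_k$ by Cathelineau's relation
(\cite{BE1}, Lemma 4.1), and realizes this relation with two special curves,
one of which requires $\frac13$. For surjectivity, a closed point is first
moved to separable points by a Bertini argument (\cite{BE1}, Proposition 4.5),
and then the norm on cycles is compared with the trace on forms. R\"ulling
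\cite{R} obtains \eqref{main}, for a less restrictive modulus condition, as a
case of his theorem on arbitrary moduli. He makes the cycle groups into a Witt
complex, and checks the axioms with the help of the theorem of
Nesterenko-Suslin and Totaro. His method is adapted to other classes of curves
in \cite{KP}, Theorem 3.4, and \cite{P}, Theorem 2.4.6.

Our proof rests on two observations. The first is that all the relations we
need, including those for non-rational points, are boundaries of the graph of
one rational function on a line (\S 3). They show directly that the symbol of a
rational point behaves like a product of logarithmic derivatives. The second is
that for a simple finite extension $L/k$, separable or not, partial fractions
give
\eq{intro}{\Omega^n_L=L\cdot\Omega^n_k+d\log(L^\times)\wedge\Omega^{n-1}_k}
(\S 4). So one only has to treat points with a single coordinate outside $k$.
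Such a point lies on a line, and its minimal polynomial makes it equivalent to
a rational point.

Thus we need no moving argument, no separate treatment of inseparable points,
and no comparison of norm with trace. We also use neither Cathelineau's
presentation, nor products of cycles, nor Milnor $K$-theory. The one theorem
quoted is the residue theorem on a curve, which the proofs above use as well.
Its application in \S 2 is that of \cite{BE}. Other borrowed ideas are
indicated where they occur.

\section{Additive $0$-cycles and reciprocity}

We fix a field $k$ and an integer $n\ge0$. Put
$X_n=\G_m\times(\P^1-\{1\})^n$, and let $\sZ_0(X_n)$ be the free abelian group
on the closed points of $X_n$ with no coordinate equal to $0$ or $\infty$. For
$L/k$ finite, $a\in L$ and $b_i\in L^\times$, we write
\eq{symbol}{[a;b_1,\ldots,b_n]_L\in\sZ_0(X_n)}
for the push-forward of the $L$-point $(1/a,b_1,\ldots,b_n)$. This is
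$[L:k(\xi)]\cdot\xi$, where $\xi$ is the underlying closed point. The symbol is
$0$ by convention if $a=0$ or some $b_i=1$. We drop the subscript when $L$ is
the ground field.

Let $(x,y_0,\ldots,y_n)$ be the coordinates on $X_{n+1}$. Let
$C\subset X_{n+1}$ be a closed integral curve which lies in no face
$y_i=0,\infty$, and let $\bar C$ be its regular projective model. A closed
point $P\in\bar C$ lies over $C$ if and only if $v_P(x)=0$ and no $y_i(P)$
equals $1$. We call $C$ {\it admissible} if at each of its points at most one
$y_i$ is $0$ or $\infty$, and if
\eq{mod}{2v_P(x)+\sum_i|v_P(y_i)|\le\max_i v_P(y_i-1)
\quad\text{whenever }v_P(x)>0.}
This is the modulus condition of \cite{BE}, \S 6. (It keeps a curve away from
$x=0$, which allows us to write $\G_m$ for $\A^1$.) The boundary of an
admissible curve is
\eq{bd}{\partial C=\sum_{P,\,i}(-1)^iv_P(y_i)
\Big[\frac1{x(P)};y_0(P),\ldots,\widehat{y_i(P)},\ldots,y_n(P)\Big]_{k(P)},}
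the sum being over the $P$ lying over $C$ and the $i$ with $v_P(y_i)\ne0$.

\begin{defn}
$T(k)$ is the quotient of $\sZ_0(X_n)$ by the boundaries of admissible curves,
and $R(k)\subset T(k)$ is the subgroup generated by the $k$-rational points.
\end{defn}

The group $T(k)$ is the left side of \eqref{main}, denoted
$TH_M^{n+1}(k,n+1)$ in \cite{BE}. It carries two operations. First, for
$\lambda\in k^\times$ the automorphism $x\mapsto x/\lambda$ preserves
admissibility and commutes with $\partial$. So $k^\times$ acts on $T(k)$, with
\eq{scale}{\lambda\cdot[a;b_1,\ldots,b_n]=[\lambda a;b_1,\ldots,b_n].}
Second, for $L/k$ finite, the image in $X_{n+1}$ of an admissible curve over
$L$ is admissible, because a finite covering multiplies both sides of
\eqref{mod} by the ramification index. Push-forward commutes with $\partial$ by
the projection formula. This gives norm maps $N_{L/k}:T(L)\to T(k)$, transitive
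in towers, which send $[a;b_1,\ldots,b_n]$ to $[a;b_1,\ldots,b_n]_L$.

We recall the residue theorem (\cite{K}, \S\S 16, 17; there is a summary in
\cite{IR}, \S 2). For finite field extensions $L/k$ there are additive maps
$\tr_{L/k}:\Omega^n_L\to\Omega^n_k$, transitive in towers, which multiply forms
coming from $k$ by $[L:k]$. For a regular projective curve over $k$ with
function field $K$ there are additive maps
$\res_P:\Omega^{n+1}_K\to\Omega^n_k$, indexed by the closed points, such that
\eq{res}{\sum_P\res_P=0,\qquad
\res_P\Big(\eta+\frac{d\pi}{\pi}\wedge\omega\Big)=\tr_{k(P)/k}\,\omega(P).}
Here $\pi$ is a uniformizer at $P$, and the forms $\eta,\omega$ are regular at
$P$.

\begin{prop}\label{recip}
There is a homomorphism $\rho:T(k)\to\Omega^n_k$ with
$$\rho\,[a;b_1,\ldots,b_n]_L=\tr_{L/k}\Big(a\,\frac{db_1}{b_1}\wedge\ldots
\wedge\frac{db_n}{b_n}\Big).$$
\end{prop}
\begin{proof}
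Define $\rho$ on a closed point $\xi$ by this formula with $L=k(\xi)$. By the
properties of the trace, the formula then holds for all $L$. Let $C$ be
admissible, and consider on $\bar C$ the form
$$\psi=\frac1x\,\frac{dy_0}{y_0}\wedge\ldots\wedge\frac{dy_n}{y_n}.$$
At a point over $C$, the function $x$ and all but at most one of the $y_i$ are
units. By \eqref{bd} and \eqref{res}, the residues of $\psi$ at these points
add up to $\rho(\partial C)$. It remains to see that $\psi$ is regular at every
other point $P$.

The forms $\eta+\frac{d\pi}\pi\wedge\omega$, with $\eta,\omega$ regular at $P$
and of any degree, make up a ring $\Lambda$. It contains each $dy_i/y_i$, and
the elements of $\pi\Lambda$ are regular. If $y=1+\pi^ru$ with $r\ge1$ and
$u\in\sO_P$, then $dy/y=y^{-1}\pi^r(du+ru\,d\pi/\pi)\in\pi^r\Lambda$. Hence
\eq{order}{\psi\in\pi^m\Lambda,\qquad
m=\sum_i\max\big(v_P(y_i-1),0\big)-v_P(x).}
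We have $m\ge1$. This is clear if $v_P(x)<0$. If $v_P(x)=0$, it holds because
some $y_i(P)=1$, and if $v_P(x)>0$, it follows from \eqref{mod}.
\end{proof}

\section{Cycles on a line}

By a {\it line} we mean a tuple $\gamma(t)=(\gamma_0;\gamma_1,\ldots,\gamma_n)$
in which one or more entries are the variable $t$ and the others are constants
in $k^\times$. It determines a homomorphism $k(t)^\times\to T(k)$,
\eq{pair}{h\mapsto\gamma\langle h\rangle:=
\sum_{P\neq0,\infty}v_P(h)\,[\gamma(t(P))]_{k(P)},}
where $P$ runs over closed points of the $t$-line. Note that
$\gamma\langle t\rangle=0$, and that $\gamma\langle t-u\rangle=[\gamma(u)]$ for
$u\in k^\times$.

\begin{lem}\label{line}
One has $\gamma\langle h\rangle=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\gamma_0$ is constant and $h(0)=h(\infty)=1$.
\item[(ii)] $\gamma_0=t$ and $v_\infty(h-1)\ge2+r$, where $r$ is the number of
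$i\ge1$ with $\gamma_i=t$.
\end{enumerate}
\end{lem}
\begin{proof}
We may suppose that none of $h,\gamma_1,\ldots,\gamma_n$ is the constant $1$.
Embed $\P^1$ in $(\P^1)^{n+2}$ by
$$(x,y_0,y_1,\ldots,y_n)=(1/\gamma_0,\,h,\,\gamma_1,\ldots,\gamma_n),$$
and let $C$ be the part lying in $X_{n+1}$. The point $t=\infty$ is not on $C$,
since $y_0=1$ there. Neither is $t=0$, where $y_0=1$ in case (i) and $x=\infty$
in case (ii). So $C$ meets only the faces $y_0=0,\infty$. The function $x$ has
a zero only in case (ii), namely a simple zero at $t=\infty$, and there
\eqref{mod} is our hypothesis. Thus $C$ is admissible, and its boundary is the
sum \eqref{pair}.
\end{proof}

\begin{cor}\label{poly}
Let $f=t^d-\sigma t^{d-1}+\ldots+(-1)^d\nu\in k[t]$ with $d\ge1$, so that
$\sigma$ is the sum of the roots and $\nu$ their product. Then
\begin{align}
\gamma\langle f\rangle&=[\sigma;b_1,\ldots,b_n]&&
\text{if }\gamma=(t;b_1,\ldots,b_n),\ b_i\in k^\times,\label{sum}\\
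\gamma\langle f\rangle&=[\gamma(\nu)]&&
\text{if $\gamma_0$ is constant and }\nu\neq0.\label{prod}
\end{align}
\end{cor}
\begin{proof}
Apply (ii) and (i), respectively, to
$$h=\frac{f}{t^{d-1}(t-\sigma)},\qquad h=\frac{f}{(t-1)^{d-1}(t-\nu)}.$$
In the second case, note that $[\gamma(1)]=0$.
\end{proof}

\begin{prop}\label{phi}
Assume ${\rm char}(k)\ne2$. There is a surjective homomorphism
$\phi:\Omega^n_k\to R(k)$ with
$$\phi\Big(a\,\frac{db_1}{b_1}\wedge\ldots\wedge\frac{db_n}{b_n}\Big)
=[a;b_1,\ldots,b_n].$$
\end{prop}
\begin{proof}
Take $f=(t-u)(t-v)$ in corollary \ref{poly}. By \eqref{sum} the symbol
$[a;b_1,\ldots,b_n]$ is additive in $a$, so \eqref{scale} makes $R(k)$ a
$k$-vector space. This settles the case $n=0$. By \eqref{prod} the symbol is
multiplicative in each $b_i$.

From now on we display only one or two of the $b_i$. They may be in any
positions, and the others are held fixed. Formula \eqref{prod} for the line
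$(a;t,t)$ reads $[a;uv,uv]=[a;u,u]+[a;v,v]$. Expanding the left side gives
\eq{anti}{[a;u,v]+[a;v,u]=0.}

We claim that $D(u):=[u;u]$, with $D(0):=0$, is a derivation $k\to R(k)$.
Multiplicativity gives
$$D(uv)=[uv;u]+[uv;v]=vD(u)+uD(v).$$
In particular $0=D(1)=-2D(-1)$, so $D(-u)=-D(u)$. Now suppose $u+v+w=0$, and
put
\eq{cubic}{h=\frac{(t-u)(t-v)(t-w)}{(t+u)(t+v)(t+w)}.}
Numerator and denominator differ by the constant $2uvw$, so
$v_\infty(h-1)\ge3$. Lemma \ref{line} (ii) for the line $(t;t)$ yields
$2\big(D(u)+D(v)+D(w)\big)=0$. Hence $D$ is additive, as claimed.

It follows that $[b_1\cdots b_n;b_1,\ldots,b_n]$, extended by $0$ when some
$b_i=0$, is a derivation in each $b_i$. By the universal property of
$\Omega^1_k$, it is the value on $db_1\otimes\ldots\otimes db_n$ of a
$k$-linear map
\eq{tensor}{\Phi:\Omega^1_k\otimes_k\ldots\otimes_k\Omega^1_k\to R(k).}
This map is antisymmetric by \eqref{anti}, hence alternating since
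$\frac12\in k$. The induced map on $\Omega^n_k$ is $\phi$, and its image
contains the generators of $R(k)$.
\end{proof}

\begin{remark}
Lemma \ref{line} says that a line admits a modulus in the sense of Rosenlicht
and Serre (\cite{S}, Ch.\ III). The curves in (i) are variants of those of
Totaro \cite{T}, and the curve giving \eqref{sum} for $d=2$ is the additivity
curve of \cite{BE}. The idea of viewing the diagonal $u\mapsto[u;u]$ as a
differential and then appealing to a universal property is taken from
\cite{R}.
\end{remark}

\section{Partial fractions and closed points}

It remains to show that $R(k)=T(k)$. The following lemma, which is
\eqref{intro}, should be compared with the results of Bass and Tate \cite{BT}
on generators for the Milnor $K$-groups of a simple extension. For
differential forms one entry from the larger field is always enough.

\begin{lem}\label{gen}
Let $L=k(\theta)$ be a finite extension. The additive group $\Omega^n_L$ is
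generated by the forms
\eq{two}{\alpha\,\frac{db_1}{b_1}\wedge\ldots\wedge\frac{db_n}{b_n}
\qquad\text{and}\qquad
a\,\frac{d\beta}{\beta}\wedge\frac{db_2}{b_2}\wedge\ldots\wedge
\frac{db_n}{b_n},}
where $\alpha,\beta\in L^\times$ and $a,b_i\in k^\times$. (For $n=0$ only the
first kind occurs.)
\end{lem}
\begin{proof}
Let $W\subset\Omega^1_L$ be the $L$-span of the $db$, $b\in k$. We have
$\Omega^1_L=W+L\,d\theta$ and $d\theta\wedge d\theta=0$. So it suffices to
write each $\alpha\,d\theta$, modulo $W$, as a $k$-linear combination of forms
$d\beta/\beta$. If $k$ is finite, then $d\theta=0$. Otherwise let $e=[L:k]$,
and choose distinct $c_1,\ldots,c_e\in k$ different from $\theta$. The
polynomials $\prod_{i\ne j}(t-c_i)$ are a basis for the polynomials of degree
$<e$, so the elements $1/(\theta-c_j)$ are a basis of $L$ over $k$. Writing
$\alpha=\sum a_j/(\theta-c_j)$ with $a_j\in k$, we get
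\[\alpha\,d\theta\equiv\sum_j a_j\,\frac{d(\theta-c_j)}{\theta-c_j}\pmod W.
\qedhere\]
\end{proof}

\begin{thm}\label{thm}
Let $k$ be a field of characteristic $\ne2$, and let $n\ge0$. Then
$\rho:TH^{n+1}_M(k,n+1)=T(k)\to\Omega^n_k$ is an isomorphism, with inverse
$\phi$.
\end{thm}
\begin{proof}
The formulas in propositions \ref{recip} and \ref{phi} give
$\rho\phi={\rm id}$, so we need only prove $R(k)=T(k)$. A closed point is the
norm of a rational point over its residue field. It is therefore enough to show
\eq{norm}{N_{L/k}R(L)\subset R(k)}
for all finite extensions $L/k$. By transitivity we may assume $L=k(\theta)$.
By proposition \ref{phi} for the field $L$, the group $R(L)$ is generated by
the images of the forms \eqref{two}, that is, by the symbols
$$[\alpha;b_1,\ldots,b_n]\qquad\text{and}\qquad[a;\beta,b_2,\ldots,b_n].$$
Each of these is $[\gamma(\tau)]$, where $\tau\in L^\times$ and $\gamma$ is a
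line over $k$ with exactly one entry $t$. Its norm is
$[L:k(\tau)]\cdot\gamma\langle f\rangle$, where $f$ is the minimal polynomial
of $\tau$ over $k$. This lies in $R(k)$ by corollary \ref{poly}.
\end{proof}

We end with two remarks on characteristic $2$.

\begin{remark}
In later work, \eqref{mod} is replaced by $2v_P(x)\le\max_iv_P(y_i-1)$ or by
$2v_P(x)\le\sum_i\max(v_P(y_i-1),0)$. The proof above applies unchanged to
either condition, and then it also covers characteristic $2$, a case due to
R\"ulling (appendix to \cite{KP2}). Indeed, $\frac12$ was used only to show that
$D$ is additive and $\Phi$ alternating. With these conditions, lemma
\ref{line} (ii) requires only $v_\infty(h-1)\ge2$, so it applies to
$h=(t-u)(t-v)/(t(t-u-v))$. The line $(t;t)$ gives the additivity of $D$. The
line $(t;t,t)$, with $v=1$ and $u\ne0,-1$, gives
$$u^{-1}\Phi(du\otimes du)=(u+1)^{-1}\Phi(du\otimes du).$$
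So $\Phi(du\otimes du)=0$ for all $u$. Together with \eqref{anti}, this shows
that $\Phi$ is alternating.
\end{remark}

\begin{remark}
With the original condition \eqref{mod}, characteristic $2$ has to be excluded
from theorem \ref{thm}. In this characteristic the proof of proposition
\ref{recip} also works for the form $\psi/x$. The only new case is a point with
$0<2v_P(x)=\max_iv_P(y_i-1)$. There all the $y_j$ are units by \eqref{mod}, and
some $y_i=1+x^2u$ with $u\in\sO_P$. Since $dy_i=x^2du$, the form $\psi/x$ is
regular. For $n=1$ we obtain a second homomorphism $T(k)\to\Omega^1_k$, with
$[a;b]\mapsto a^2db/b$. It sends $[b+1;b+1]-[b;b]\in\ker\rho$ to $db$, which is
nonzero if $b$ is not a square.
\end{remark}

\end{document}
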